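# The homotopy type of spaces of complete minimal surfaces of finite total curvature

Claude

*Autonomous unpublished manuscript*

**Abstract.** Alarcón, Forstnerič and Lárusson proved that the space of complete nonflat conformal minimal immersions $M\to\mathbb R^n$ of finite total curvature is weakly equivalent to a space of algebraic null 1-forms. They left the homotopy type of these spaces open, even at the level of path components. We determine it and show that their weak equivalences are homotopy equivalences. Our main theorem fixes the total curvature, the multiplicity of each end and, if desired, the flux. For $n\ne4$ it determines the homotopy groups of the resulting finite-dimensional spaces in a range that grows linearly with the smallest multiplicity.

## 1. Introduction

Let $\Sigma$ be a compact Riemann surface of genus $g$ with canonical bundle $K$. Let $M=\Sigma\setminus\{x_1,\dots,x_m\}$ with $m\ge1$, and put $b=b_1(M)=2g+m-1$. For $n\ge3$ let
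$$\mathbf A=\{z\in\mathbb C^n\setminus\{0\}: z\cdot z=0\}.$$
Write $\mathscr O^1(M,\mathbf A)\supset\mathscr A^1(M,\mathbf A)$ for the spaces of holomorphic and of algebraic $\mathbf A$-valued 1-forms. Let $P(\phi)\in H^1(M,\mathbb C^n)$ be the class of a form $\phi$. Mapping spaces carry the compact-open topology.

Up to translation, conformal minimal immersions $u:M\to\mathbb R^n$ with flux $F\in H^1(M,\mathbb R^n)$ correspond to the forms $\phi=2\partial u\in\mathscr O^1(M,\mathbf A)$ with $P(\phi)=iF$. The immersion is complete and of finite total curvature exactly when $\phi$ is algebraic with a pole at every $x_j$.

Let $\mathrm{CMI}_{\rm nf}$ be the space of nonflat conformal minimal immersions, and $\mathrm{CMI}_*$ the subspace of complete ones of finite total curvature. A superscript $F$ prescribes the flux. Thus $\mathrm{CMI}^0_*$ consists of the real parts of nonflat proper algebraic null curves.

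### Known results

Forstnerič and Lárusson [FL] proved that $\mathrm{CMI}^0_{\rm nf}$ and $\mathrm{CMI}_{\rm nf}$ are homotopy equivalent to the space $\mathscr C(M,\mathbf A)$ of continuous maps. Alarcón and Lárusson [AL1] added completeness and arbitrary flux. For finite total curvature there are approximation theorems [ALo, AL2]. The best homotopy result I know of is the main theorem of [AFL], which says that
$$\mathrm{CMI}^0_*\hookrightarrow \mathrm{CMI}_*\to\mathscr A^1(M,\mathbf A)$$
are weak homotopy equivalences. That paper also treats other fluxes and immersions directed by flexible cones.

The deformations in [AFL] do not control the total curvature. The paper leaves open whether these spaces are locally contractible, whether the maps are homotopy equivalences, and whether $\mathrm{CMI}_*\hookrightarrow\mathrm{CMI}_{\rm nf}$ is injective on $\pi_0$. Surjectivity on $\pi_0$ is in [AL2].

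Segal [S] showed that holomorphic maps $\Sigma\to\mathbb P^r$ of large degree approximate continuous maps in homology. See [Ki, H, Au] for extensions, including to flag manifolds. These results involve no period conditions.

### New results

Fix a divisor $D=\sum m_jx_j$ with all $m_j\ge2$, and put $L=K(D)$ and $d=\deg L$. Let $\mathrm{CMI}_D$ be the space of conformal minimal immersions for which $\partial u$ is meromorphic with pole divisor exactly $D$. They are complete, they have total curvature $-2\pi d$, and the end $x_j$ has multiplicity $m_j-1$.

Let $\Gamma$ be the space of continuous nowhere zero null sections of $L^{\oplus n}$ over $\Sigma$, and $\mathcal H\subset\Gamma$ the subspace of holomorphic ones. So $\mathcal H$ consists of the forms in $\mathscr A^1(M,\mathbf A)$ with pole divisor $D$. A map is *$k$-connected* if, for all base points, it is bijective on $\pi_j$ for $j<k$ and surjective on $\pi_k$.

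**Theorem A.** *Let $n=3$ or $n\ge5$, let $k\ge1$, and suppose that*
$$m_j\ge 5k+4n^2(2g+m)\qquad(j=1,\dots,m).$$
*Then for every $F\in H^1(M,\mathbb R^n)$ the maps*
$$\mathrm{CMI}^F_D\hookrightarrow\mathrm{CMI}_D\xrightarrow{\ 2\partial\ }\mathcal H\hookrightarrow\Gamma$$
*are $k$-connected.*

In particular, every surface in $\mathrm{CMI}_D$ can be deformed to the real part of a null curve without changing its total curvature or the multiplicities of its ends.

**Corollary.** *Assume the hypotheses of Theorem A, and let $X$ be $\mathrm{CMI}_D$ or $\mathrm{CMI}_D^F$. If $n\ge5$, then $X$ is nonempty and path connected. If $n=3$ and $d$ is even, then $X$ has exactly $4^g$ path components, and on each of them*
$$\pi_j(X)\cong\pi_j(SO(3))\oplus\pi_{j+1}(\mathbb S^3)^{2g}\oplus\pi_{j+2}(\mathbb S^3)\qquad(1\le j<k).$$

Theorem A is false for $n=4$. It is also false if only the total curvature is assumed large. Both points are shown in Section 6.

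The second theorem answers the questions of [AFL] listed above. A subset $X\subset Y$ is *homotopy dense* if there is a homotopy $h_t:Y\to Y$ with $h_0=\mathrm{id}$ and $h_t(Y)\subset X$ for all $t>0$. The inclusion is then a homotopy equivalence, and if $Y$ is an absolute neighbourhood retract (ANR), so is $X$. We map 1-forms to $\mathscr C(M,\mathbf A)$ by dividing by a fixed nowhere zero holomorphic 1-form.

**Theorem B.** *(1) For all $n\ge3$ and all $F$, the subsets*
$$\mathrm{CMI}^F_*\subset\mathrm{CMI}^F_{\rm nf},\qquad \mathrm{CMI}_*\subset\mathrm{CMI}_{\rm nf},\qquad \mathscr A^1(M,\mathbf A)\subset\mathscr O^1(M,\mathbf A)$$
*are homotopy dense. They are ANRs, and the maps*
$$\mathrm{CMI}^F_*\hookrightarrow\mathrm{CMI}_*\to\mathscr A^1(M,\mathbf A)\to\mathscr C(M,\mathbf A)$$
*are homotopy equivalences.*

*(2) Let $A\subset\mathbb C^n\setminus\{0\}$, $n\ge2$, be the punctured cone over a connected projective manifold. Assume that $A$ is algebraically elliptic and lies in no hyperplane. Let $\mathscr I_*(M,A)$ be the space of proper nondegenerate algebraic immersions $M\to\mathbb C^n$ with $A$-valued differential. Then*
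$$\mathscr I_*(M,A)\to\mathscr A^1(M,A)\to\mathscr C(M,A)$$
*are homotopy equivalences of ANRs.*

### Method

The period conditions define a linear section of the quasi-projective variety $\mathcal H$. This section is not generic. We show that it is transverse to a stratified compactification outside a set of large codimension, which suffices for a Lefschetz theorem. To compare $\mathcal H$ with $\Gamma$ we vary the holomorphic structure of the trivial bundle, an idea from [AB, Ki]. Pirola [P] earlier treated the period problem in $\mathbb R^3$ as a system of quadrics on spinors. Section 7, which proves Theorem B, is independent of Sections 2–6.

## 2. Topological tools

We often use that if $f$ and $f'\circ f$ are $k$-connected, so is $f'$. We need the following Lefschetz theorem. It is [GM, Part II, §1.2], combined with Thom's isotopy lemma to replace a small neighbourhood of $\Lambda$ by $\Lambda$.

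**(L)** *Let $X\subset\mathbb P^r$ be a smooth locally closed algebraic set of pure dimension $N$, and $\Lambda$ a linear subspace of codimension $c$. Suppose that, near $\Lambda$, the set $X$ is a union of strata of a closed Whitney stratified set to which $\Lambda$ is transverse. Then $X\cap\Lambda\hookrightarrow X$ is $(N-c)$-connected. In particular this holds for general $\Lambda$.*

The next lemma adapts Milnor's proof of the connectivity of links [Mi, §5].

**Lemma 2.1.** *Let $\Phi:V\to\mathbb C^r$ be a polynomial map on a complex vector space, $C\subset\mathbb C^r$ a real affine subspace, and $T$ an open subset of $\Phi^{-1}(C)$. If $\mathcal B\subset V$ is an algebraic set of complex codimension at least $c$, then $T\setminus\mathcal B\hookrightarrow T$ is $(c-r-2)$-connected.*

*Proof.* Take a semialgebraic Whitney stratification of $\Phi^{-1}(C)$ compatible with a partition of $\mathcal B$ into complex manifolds. Remove the strata contained in $\mathcal B$ in order of increasing dimension. A neighbourhood of a stratum is a bundle of cones on its link, so it suffices to show that these links are $(c-r-3)$-connected.

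At a point of such a stratum, taken as the origin, we can choose a linear normal slice $\mathbb C^c\oplus\mathbb R^j$ whose first summand is a complex subspace of $V$. Put $f=\operatorname{dist}(\Phi,C)^2$ on the slice. The link is the zero set of $f$ on a small sphere $\mathbb S$.

Let $y$ be a critical point of $f|_{\mathbb S}$ with $f(y)>0$, so that $\nabla f(y)=\lambda y$. If $\mathbb S$ is small, then $\lambda>0$. Otherwise the curve selection lemma gives an arc issuing from $0$ along which $f$ is positive and nonincreasing, although $f(0)=0$.

The vectors $w\in\mathbb C^c$ with $d\Phi_y(w)=0$ and $w,iw\perp y$ form a complex space of dimension at least $c-r-1$. On this space the Hessian of $f|_{\mathbb S}$ is $\operatorname{Re}q(w)-\lambda|w|^2$ for a complex quadratic form $q$. Since $q(iw)=-q(w)$, the index is at least $c-r-1$.

For small $\delta>0$, the set $\mathbb S\cap\{f\le\delta\}$ deformation retracts to the link. After a small Morse perturbation of $f$, we see that $\mathbb S$ is obtained from this set by attaching cells of dimension at least $c-r-1$. As $\dim\mathbb S\ge2c-1$, the link is $(c-r-3)$-connected. ∎

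A *Serre microfibration* is a map for which homotopies of discs lift for a short time. Submersions are examples. For such a map, a lift over a subcomplex of a finite complex extends to a neighbourhood. A Serre microfibration with $(k-1)$-connected fibres is $k$-connected [GR, Proposition 2.6]; this extends a lemma of Weiss.

**Lemma 2.2.** *Let $E\to B$ be a submersion of manifolds.*

*(a) If $B$ is contractible and $f:E\to X$ is $k$-connected on every fibre, then $f$ is $k$-connected.*

*(b) Suppose that $B$ is covered by open sets $U$ for which there are a space $Y$ and a map $Y\times U\to E$ over $U$ that is $k$-connected on every fibre. Then in the pullback of $E$ to any cube, the inclusion of each fibre is $k$-connected.*

*Proof.* (a) Each homotopy fibre of $f$ maps to $B$ by a microfibration with $(k-1)$-connected fibres. It is therefore $(k-1)$-connected.

(b) For a relatively open box $Q$ in the cube, let $E_Q$ be the pullback to $Q$. Call $Q$ *good* if $E_q\to E_Q$ is $k$-connected for all $q\in Q$.

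Suppose that $Q$ maps into one of the sets $U$. Consider the triples $(y,q,\gamma)$, where $\gamma$ is a path in $E_q$ starting at the image of $(y,q)$. They form a space homotopy equivalent to $Y\times Q$. The endpoint map to $E_Q$ is a microfibration, by the extension property above, and its fibres are $(k-1)$-connected. So $Y\times Q\to E_Q$ is $k$-connected, and $Q$ is good.

Suppose next that $Q_1$, $Q_2$ and $Q_1\cap Q_2\neq\emptyset$ are good and that $Q_1\cup Q_2$ is a box. The maps $E_{Q_1\cap Q_2}\to E_{Q_i}$ are $k$-connected. Hence so are their homotopy pushouts $E_{Q_i}\to E_{Q_1\cup Q_2}$, and the union is good. Enlarging boxes one direction at a time, we find that the cube is good. ∎

## 3. Null sections and their deformations

In Sections 3–5 we assume the hypotheses of Theorem A. Dimensions of varieties are complex. Put
$$N=(n-2)d+(n-1)(1-g),\qquad \kappa=k+2nb+2,\qquad \rho=2\kappa+n^2g.$$
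Then $N=nh^0(L)-h^0(L^2)$. Since $2g\le b$ and $n^2+8n+1\le4n^2$, the hypothesis gives
$$m_j\ge2\rho+2g+2,\qquad d\ge2\rho+4g.\tag{3.1}$$

Identify $\mathfrak g=\mathfrak{so}_n(\mathbb C)$ with $\bigwedge^2\mathbb C^n$, acting by contraction: $Xz=\iota_zX$. For $z\ne0$ the Koszul complex is exact. Hence $\mathfrak gz=z^\perp$, and the stabiliser of $z$ is $\iota_z\bigwedge^3\mathbb C^n$.

Let $\mathcal C=\Omega^{0,1}(\Sigma,\mathfrak g)$. For $\alpha\in\mathcal C$, let $E_\alpha$ be the orthogonal bundle $\Sigma\times\mathbb C^n$ with holomorphic structure $\bar\partial_\alpha=\bar\partial+\alpha$. Let $\mathcal H_\alpha$ be the set of nowhere zero null sections in $H^0(E_\alpha\otimes L)$, so that $\mathcal H_0=\mathcal H$. We embed $\mathcal H_\alpha$ in a closed algebraic cone $\mathcal Q_\alpha$:

- For $n\ge5$, $\mathcal Q_\alpha$ consists of all null sections.
- For $n=3$, $\mathcal Q_\alpha$ consists of $0$ and the null sections all of whose zeros have even order.

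When $n=3$ we have $E_\alpha=\mathrm{Sym}^2\mathcal E_\alpha$ for a rank two bundle $\mathcal E_\alpha$ with trivial determinant, and null lines are squares of lines in $\mathcal E_\alpha$. If $d$ is odd, all spaces in Theorem A are therefore empty, so we assume $d$ even. Then $\mathcal Q_\alpha$ is the union of the images of the finite maps $s\mapsto s^2$ on $H^0(\mathcal E_\alpha\otimes\Theta)$, where $\Theta$ runs over the square roots of $L$.

For $0\ne\phi\in\mathcal Q_\alpha$, let $\mathcal T_\phi$ be the image sheaf of
$$\iota_\phi:\textstyle\bigwedge^2E_\alpha\to E_\alpha\otimes L.$$
It is locally free. Its dual is the subbundle of $\bigwedge^2E_\alpha$ given by $\eta\wedge\phi=0$ away from the zeros of $\phi$. If $n=3$ and $\phi=s^2$, where $s$ has zero divisor $B$, then
$$\mathcal T_\phi=s\cdot\big(\mathcal E_\alpha\otimes\Theta(-B)\big)\cong\mathcal E_\alpha\otimes\Theta(-B).\tag{3.2}$$

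Call $(\alpha,\phi)$ *regular* if $\phi\ne0$ and $H^1(\mathcal T_\phi)=0$. By Serre duality, a nonzero $\phi$ is irregular exactly when
$$\eta\wedge\phi=0\quad\text{for some }0\ne\eta\in H^0(K\otimes\textstyle\bigwedge^2E_\alpha).\tag{3.3}$$
Normalising $\eta$ and using elliptic estimates shows that irregularity is a closed condition on $(\alpha,\phi)$. The irregular elements of $\mathcal Q_\alpha$ form an algebraic cone $\mathcal R_\alpha$.

For $\phi\in\mathcal H_\alpha$ there is an exact sequence $0\to\mathcal T_\phi\to E_\alpha\otimes L\to L^2\to0$. So the equation $\phi\cdot\phi=0$ is submersive at regular points of $\mathcal H_\alpha$. If $H^1(E_\alpha\otimes L)=0$, it follows that $\mathcal H_\alpha\setminus\mathcal R_\alpha$ is smooth of pure dimension $N$.

Now let $W\subset\mathcal C$ be a finite-dimensional complex subspace, and $U\subset W$ an open set on which $H^1(E_\alpha\otimes L)=0$. The spaces $H^0(E_\alpha\otimes L)$ form a holomorphic vector bundle $\mathcal V\to U$. It contains the families $\mathcal H_U\subset\mathcal Q_U$. Both $\mathcal Q_U$ and $\mathcal Q_U\setminus\mathcal H_U$ are analytic, by the proper mapping theorem.

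Give this pair its canonical Whitney stratification [Te]. This stratification is preserved by local biholomorphisms preserving the pair, and it is algebraic when $W=0$. In particular its strata $S$ are invariant under scaling. Away from the zero section, the sets $S$ and $\mathbb PS$ form a Whitney stratification of the closure of $\mathcal Q_U$ in $\mathbb P(\mathcal V\oplus\mathbb C)$.

**Lemma 3.1.** *Let $S$ be the stratum through a regular point $(\alpha,\phi)$. Then $S\to W$ is a submersion at this point, and the tangent space of $S$ there contains $H^0(\mathcal T_\phi)$.*

*Proof.* Let $\mathfrak h$ be the kernel bundle of $\bigwedge^2E_\alpha\to\mathcal T_\phi$. Every $\mathfrak h$-valued $(0,1)$-form can be written as $\bar\partial_\alpha Y+\iota_\phi\omega$, with $Y$ a smooth section of $\mathfrak h$ and $\omega\in\Omega^{0,1}(\bigwedge^3\mathbb C^n\otimes L^{-1})$. To see this, solve the $\bar\partial$-equation in $\mathfrak h$ near the zeros of $\phi$, and use Koszul exactness elsewhere.

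Two facts follow about the operator
$$(X,\omega)\mapsto\bar\partial_\alpha X-\iota_\phi\omega,\qquad X\in C^\infty(\Sigma,\mathfrak g).\tag{3.4}$$
It maps onto $\mathcal C$, because $H^1(\mathcal T_\phi)=0$. Also, every element of $H^0(\mathcal T_\phi)$ equals $X\phi$ for some $(X,\omega)$ in its kernel.

For $(\alpha',\phi')\in\mathcal V$ near $(\alpha,\phi)$, consider the following equation in $X$, $\omega$ and $a\in W$:
$$e^{-X}\bar\partial e^X+e^{-X}(\alpha'+a)e^X-\alpha'=\iota_{\phi'}\omega.\tag{3.5}$$
Since $\iota_{\phi'}^2=0$, a solution makes $e^X\phi'$ a holomorphic section of $E_{\alpha'+a}\otimes L$. This section has the same zero divisor as $\phi'$, and it is null exactly when $\phi'$ is.

Equation (3.5) always has the zero solution. Its linearisation there, at $(\alpha,\phi)$, is $\bar\partial_\alpha X+a-\iota_\phi\omega$, which is surjective. Let $(\dot X,\dot\omega,\dot a)$ lie in its kernel. The holomorphic implicit function theorem in Sobolev Hilbert spaces gives solutions depending holomorphically on $(\alpha',\phi')$ and on a small $\tau\in\mathbb C$. They vanish for $\tau=0$, and their $\tau$-derivative at $(\alpha,\phi,0)$ is $(\dot X,\dot\omega,\dot a)$.

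The maps $(\alpha',\phi')\mapsto(\alpha'+a,e^X\phi')$ then form a family of local biholomorphisms of $\mathcal V$ starting at the identity. They preserve $\mathcal Q_U$ and $\mathcal H_U$, hence also $S$. So $(\dot a,\dot X\phi)$ is tangent to $S$. The two facts about (3.4) give the two assertions. ∎

## 4. The period conditions

In this section $\alpha=0$ and $W=0$. We assume $b\ge1$, since otherwise there are no period conditions. By Poincaré duality, identify $H^1(M,\mathbb C)^*$ with a $b$-dimensional space $\Xi$ of closed compactly supported 1-forms on $M$, acting by $\psi\mapsto\int\xi\wedge\psi$.

**Lemma 4.1.** *If $Z$ is an effective divisor of degree less than $\rho$, then no nonzero $\xi_0\in\Xi$ annihilates $H^0(L(-Z))$.*

*Proof.* Suppose that $\xi_0$ annihilates this space. Change $\xi_0$ within its compactly supported class so that its support misses $Z$. By Serre duality, $\xi_0^{0,1}=\bar\partial f$ for a smooth section $f$ of $\mathcal O(Z-D)$. Regard $f$ as a function. Near $Z$ and near the ends it is meromorphic, with divisor at least $D-Z$.

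The form $df-\xi_0$ is closed and of type $(1,0)$, hence meromorphic. Its divisor is at least $D-\sum x_j-2Z$, whose degree exceeds $2g-2$ by (3.1). So $\xi_0=df$, and $f$ is locally constant near $Z$ and the ends. Since $\deg Z<m_j$, the function $f$ vanishes near each $x_j$. Thus the compactly supported class of $\xi_0$ is zero. ∎

**Lemma 4.2.** *Let $r\ge3$, and let $v\in\mathbb C^r$ be a nonzero null vector. The null sections $\phi\in H^0(L)^r$ for which $v\cdot\phi\not\equiv0$ and the zero divisor of $v\wedge\phi$ has degree $z$ form a set of dimension at most*
$$(r-2)d-(r-3)z+r-1.$$
*The set of all null sections has dimension at most $(r-2)d+r-1$.*

*Proof.* Let $\phi$ have $\beta$ zeros, and let $f:\Sigma\to Q\subset\mathbb P^{r-1}$ be the induced map to the quadric. The scheme-theoretic preimage $Z'=f^{-1}[v]$ has degree $z-\beta$. For fixed $Z'$, the space of maps sending $Z'$ to $[v]$ has Zariski tangent space $H^0(f^*TQ(-Z'))$.

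The bundle $f^*TQ(-Z')$ has rank $r-2$ and degree $(r-2)(d-z)$. It is generically generated by global sections, since the stabiliser of $[v]$ is transitive on $Q\setminus v^\perp$. So it contains a trivial subsheaf of full rank, and its $h^0$ is at most its degree plus its rank.

The divisor $Z'$ has $z-\beta$ parameters. Given $f$, the form $\phi$ is a section of a line bundle of degree $\beta$, which gives at most $\beta+1$ parameters. Adding these proves the first bound. For the second, let $v$ run through a null basis. ∎

Let $\mathcal B\subset\mathcal Q_0$ be the union of $\mathcal R_0$ and the set of $\phi\ne0$ for which $P:H^0(\mathcal T_\phi)\to H^1(M,\mathbb C^n)$ is not onto.

**Proposition 4.3.** *$\mathcal B$ is a closed algebraic cone of dimension at most $N-k-nb-3$.*

*Proof.* For $0\ne\xi\in\Xi\otimes\mathbb C^n$, let $\mathcal B_\xi$ be the union of $\mathcal R_0$ and the set of $\phi$ for which $\xi$ annihilates $H^0(\mathcal T_\phi)$. Then $\mathcal B=\bigcup\mathcal B_\xi$.

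Up to sign, the restriction of $\xi$ to $\mathcal T_\phi$ is represented by the $\mathcal T_\phi^*$-valued 2-form $\xi\wedge\phi$. Here the wedge is taken in both the form and the vector indices. By Serre duality, $\phi\in\mathcal B_\xi$ exactly when the system
$$\bar\partial\eta=\tau\,\xi\wedge\phi,\qquad\eta\wedge\phi=0\tag{4.1}$$
has a nonzero solution $(\eta,\tau)$, with $\eta$ a smooth section of $K\otimes\bigwedge^2\mathbb C^n$ and $\tau\in\mathbb C$. As in (3.3), the second wedge is in the vector indices only.

With a Green operator $G$, write $\eta=\eta_0+\tau G(\xi\wedge\phi)$, where $\eta_0$ is holomorphic. Then (4.1) becomes a homogeneous linear system in the finite-dimensional unknown $(\eta_0,\tau)$, with coefficients polynomial in $(\xi,\phi)$. So the relation $\phi\in\mathcal B_\xi$ is Zariski closed.

Hence $\mathcal B$ is closed and algebraic, and the dimension of the cone $\mathcal B_\xi$ is upper semicontinuous in $[\xi]\in\mathbb P^{nb-1}$. It suffices to prove
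$$\dim\mathcal B_\xi\le N-\kappa.\tag{4.2}$$

The left side is invariant under $SO_n(\mathbb C)$. Choose null vectors $v,v'$ with $v\cdot v'=1$ and $\xi_0:=\xi\cdot v'\ne0$. The one-parameter group that scales $v$ and $v'$ inversely degenerates $[\xi]$ to $[\xi_0\otimes v]$. By semicontinuity we may assume $\xi=\xi_0\otimes v$.

**The case $n\ge5$.** We divide the elements $\phi\in\mathcal B_\xi$ into three classes.

(i) *There is a nonzero $\theta\in H^0(K)\otimes(v\wedge\bigwedge^2\mathbb C^n)$ with $\theta\wedge\phi=0$.* There are at most $n^2g$ parameters for $\theta$. For fixed $\theta$, the equation confines $\phi$ to a subspace of dimension at most $3$ over the field $\mathbb C(\Sigma)$. The null cone of this subspace has dimension at most $n-3$, because there are no isotropic 3-planes when $n=5$. A general constant linear map $\mathbb C^n\to\mathbb C^{n-3}$ is finite on this cone. So these $\phi$ map to $H^0(L)^{n-3}$ with finite fibres. The class has dimension at most
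$$(n-3)(d+1-g)+n^2g=N-(d+2-2g-n^2g)\le N-\kappa.$$

(ii) *$v\cdot\phi\equiv0$.* Then $\phi$ is the sum of a multiple of $v$ and a null section with values in $\{v,v'\}^\perp\cong\mathbb C^{n-2}$. By Lemma 4.2, the class has dimension at most
$$(d+1)+(n-4)d+n-3=N-(d+1-(n-1)g)\le N-\kappa.$$

(iii) *The remaining $\phi$.* Take a nonzero solution of (4.1). The section $\eta\wedge v$ is holomorphic, so it vanishes, since $\phi$ is not in class (i). Moreover $\tau\ne0$. Otherwise $\eta$ would be holomorphic, nonzero and divisible by $v$, and its wedge with a suitable constant vector would put $\phi$ in class (i).

Let $Z$ be the zero divisor of $v\wedge\phi$. As $\eta\wedge v=\eta\wedge\phi=0$, we have $\eta=h\,v\wedge\phi$ for a smooth section $h$ of $\mathcal O(Z-D)$. The first equation in (4.1) becomes $\bar\partial h=\tau\xi_0^{0,1}$. By Stokes' theorem, $\xi_0$ annihilates $H^0(L(-Z))$, so $\deg Z\ge\rho$ by Lemma 4.1. By Lemma 4.2, the class has dimension at most $N+(n-1)g-(n-3)\rho\le N-\kappa$.

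**The case $n=3$.** Fix a square root $\Theta$ of $L$. Write $\phi=s^2$ with $s=(s_1,s_2)\in H^0(\Theta)^2$, in a basis for which $v\cdot\phi=s_1^2$. This space of spinors has dimension $N$. By (3.1), $H^1(\Theta(-B))=0$ for effective $B$ of degree at most $\rho$. In particular such divisors impose independent conditions on $H^0(\Theta)$.

We claim that the bilinear form $(a,a')\mapsto\xi_0(aa')$ on $H^0(\Theta)$ has rank $r\ge2\kappa$. Suppose not, so that $r+g<\rho$. Choose an effective divisor $Z_0$ of degree $g$ with $H^1(\mathcal O(Z_0))=0$. The elements of the kernel that vanish on $Z_0$ form a nonzero subspace of codimension at most $r+g$. Its base divisor $Z\ge Z_0$ therefore has degree at most $r+g$. Two general members of this subspace give an exact sequence
$$0\to\mathcal O(Z)\to\Theta\oplus\Theta\to L(-Z)\to0.$$
Since $H^1(\mathcal O(Z))=0$, the last map is onto on global sections. So $\xi_0$ annihilates $H^0(L(-Z))$, contrary to Lemma 4.1. This proves the claim.

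Spinors with at least $\kappa$ zeros have codimension at least $2\kappa-\kappa=\kappa$. Suppose now that $s^2\in\mathcal B_\xi$ and that the zero divisor $B$ of $s$ has degree $\beta<\kappa$. By (3.2), $s^2$ is regular and $s_1$ is orthogonal to $H^0(\Theta(-B))$. For fixed $B$ this imposes at least $r-\beta$ conditions on $s_1$, and vanishing on $B$ imposes $\beta$ conditions on $s_2$. As $B$ has $\beta$ parameters, the codimension is at least $r-\beta\ge\kappa$. This proves (4.2). ∎

**Proposition 4.4.** *For every real affine subspace $C\subset H^1(M,\mathbb C^n)$, the inclusion $\mathcal H\cap P^{-1}(C)\hookrightarrow\mathcal H$ is $(k+1)$-connected.*

*Proof.* Put $V=H^0(L)^n$ and $\mathcal H'=\mathcal H\setminus\mathcal B$. By Lemma 3.1, $P$ is a submersion on every stratum of $\mathcal Q_0$ outside $\mathcal B$.

Fix $w\in H^1(M,\mathbb C^n)$, and let $\Pi\subset\mathbb P(V\oplus\mathbb C)$ be the closure of $P^{-1}(w)$. It has codimension $nb$ by Lemma 4.1. Outside $\overline{\mathcal B}$ it is transverse to all strata. This includes the strata $\mathbb PS$ at infinity, since $P$ is linear and $S$ is a cone.

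Let $\Lambda$ be a general linear subspace of codimension $N-k-nb-2$. It misses $\overline{\mathcal B}$ by Proposition 4.3. By Bertini's theorem, $\Pi\cap\Lambda$ is transverse to all strata. Applying (L) twice, we see that the inclusions of $\mathcal H'\cap\Pi\cap\Lambda$ into $\mathcal H'$ and into $\mathcal H'\cap\Pi$ are $(k+2)$-connected. Hence so is $\mathcal H'\cap P^{-1}(w)\hookrightarrow\mathcal H'$.

This holds for every $w$. Lemma 2.2(a), applied to the submersion $\mathcal H'\cap P^{-1}(C)\to C$, shows that $\mathcal H'\cap P^{-1}(C)\hookrightarrow\mathcal H'$ is $(k+2)$-connected.

Finally apply Lemma 2.1 to $\Phi(\phi)=(\phi\cdot\phi,P(\phi))$, with $r=h^0(L^2)+nb$ and $c=r+k+3$. It shows that $\mathcal H'\hookrightarrow\mathcal H$ and $\mathcal H'\cap P^{-1}(C)\hookrightarrow\mathcal H\cap P^{-1}(C)$ are $(k+1)$-connected. The proposition follows. ∎

For $C=\{iF\}$ and $C=iH^1(M,\mathbb R^n)$, the space $\mathbb R^n\times(\mathcal H\cap P^{-1}(C))$ is $\mathrm{CMI}^F_D$ and $\mathrm{CMI}_D$ respectively. So the first two maps in Theorem A are $k$-connected.

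## 5. Holomorphic and continuous null sections

Call a bundle *$t$-bounded* if it has no holomorphic line subbundle of degree greater than $t$. This is an open condition on the holomorphic structure. If $E\cong E^*$ is $t$-bounded, Serre duality gives $H^1(E\otimes R)=0$ for line bundles $R$ of degree greater than $t+2g-2$. The next lemma is a version of the codimension estimate in [AB].

**Lemma 5.1.** *Let $r\ge3$ and $t\geq1$ be integers. A family of orthogonal holomorphic structures on a bundle of rank $r$, parametrised by a cube of dimension less than $2(r-2)t$, has arbitrarily small perturbations all of whose members are $t$-bounded.*

*Proof.* A line subbundle $\ell$ of positive degree is isotropic, since $H^0(\ell^{-2})=0$. So it is a holomorphic section of the associated bundle of quadrics. The linearised Cauchy–Riemann equation for this section has complex index
$$\chi\big(\mathrm{Hom}(\ell,\ell^\perp/\ell)\big)=(r-2)(1-g-\deg\ell),$$
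which is at most $-(r-2)t$ when $\deg\ell>t$. The equation becomes transverse when the holomorphic structure is allowed to vary, because $\mathfrak{so}_r$ spans every tangent space of the quadric. By the Sard–Smale theorem, a generic family of the stated dimension has no solutions. ∎

Put $t=\lceil(k+2)/(2n-4)\rceil$. Let $\mathcal U\subset\mathcal C$ be the open set of $\alpha$ for which $E_\alpha$ is $t$-bounded. It contains $0$, and $H^1(E_\alpha\otimes L)=0$ on it.

**Lemma 5.2.** *For $\alpha\in\mathcal U$ we have $\dim\mathcal R_\alpha\le N-k-2$.*

*Proof.* Let $n=3$. Then $\mathcal E_\alpha$ is $t/2$-bounded, so $H^1(\mathcal E_\alpha\otimes\Theta(-B))=0$ whenever $\deg B\le k+2$. By (3.2), an irregular spinor vanishes on some divisor of degree $k+2$. Each such divisor imposes $2(k+2)$ conditions, so the codimension is at least $k+2$.

Let $n\ge5$, and let $R$ be a line bundle of degree $t+2g$. Then $E_\alpha\otimes R$ is globally generated. Dualising, we embed $E_\alpha$ in $R^{\oplus n}$ as a subsheaf. So $\eta$ in (3.3) has at most $\binom n2h^0(K\otimes R^2)\le n(n-1)(t+3g)$ parameters.

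For fixed $\eta$, the section $\phi$ lies in a subsheaf of $(R\otimes L)^{\oplus n}$ of rank at most two. This subsheaf injects into $(R\otimes L)^{\oplus2}$, leaving at most $2(d+t+g+1)$ parameters. Therefore
$$N-\dim\mathcal R_\alpha\ge(n-4)d-(n^2-n+2)t-3n^2g.$$
We have $(n^2-n+2)t\le4(n-4)(k+2)+n^2$ and $d\ge5k+4n^2(2g+1)-2$. So the right side is at least $k+2$. ∎

**Lemma 5.3.** *Let $W\subset\mathcal C$ be a finite-dimensional complex subspace. The submersion*
$$\{(\alpha,\phi):\alpha\in W\cap\mathcal U,\ \phi\in\mathcal H_\alpha\setminus\mathcal R_\alpha\}\to W\cap\mathcal U$$
*satisfies the hypothesis of Lemma 2.2(b).*

*Proof.* Trivialise $\mathcal V$ near a point $\alpha_0$. Choose a general linear subspace $\Lambda$ of codimension $N-k$ in the projective closure of the fibre. It misses $\overline{\mathcal R}_{\alpha_0}$ by Lemma 5.2. By Lemma 3.1 and Sard's theorem, $\{\alpha_0\}\times\Lambda$ is transverse to all strata of the projective closure of the family of cones $\mathcal Q_\alpha$.

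By compactness, both properties persist for $\alpha$ near $\alpha_0$. Thom's first isotopy lemma trivialises the family $\mathcal H_\alpha\cap\Lambda$ there. By (L), each inclusion $\mathcal H_\alpha\cap\Lambda\hookrightarrow\mathcal H_\alpha\setminus\mathcal R_\alpha$ is $k$-connected. ∎

**End of the proof of Theorem A.** Let $I=[0,1]$ and $j\le k$, and let $p\mapsto\phi_p$ be a map $(I^j,\partial I^j)\to(\Gamma,\mathcal H)$. We must deform it into $\mathcal H$ as a map of pairs.

By Lemmas 2.1 and 5.2, we may assume that the boundary maps into the manifold $\mathcal H\setminus\mathcal R_0$. We may then assume that $\phi_p(x)$ is smooth in $(p,x)$. Since $\bar\partial\phi_p\cdot\phi_p=0$, the equation
$$\bar\partial\phi_p+\alpha_p\phi_p=0$$
has a solution $\alpha_p\in\mathcal C$ of pointwise least norm. It is smooth in $p$ and vanishes on $\partial I^j$.

*Step 1: making all pairs $(\alpha_p,\phi_p)$ regular.* We add to $\alpha_p$ a form with values in the stabiliser of $\phi_p$. It suffices to find arbitrarily small such perturbations, since they can be cut off near $\partial I^j$, where regularity already holds.

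Let $\ell\cong L^{-1}$ be the line bundle spanned by $\phi_p$, and put $\mathcal N=\ell^\perp/\ell$. There is an extension
$$0\to\mathcal O\to\mathcal T_{\phi_p}\to\mathcal N\otimes L\to0$$
with class $\epsilon\in H^1(\mathcal N^*\otimes L^{-1})$. The stabiliser is an extension of $\mathfrak{so}(\mathcal N)$ by $\mathrm{Hom}(\mathcal N,\ell)$. So we can freely vary first the orthogonal holomorphic structure of $\mathcal N$, and then the class $\epsilon$.

First make $\mathcal N$ $k$-bounded for all $p$. For $n\ge5$ use Lemma 5.1. For $n=3$ this is automatic, as $\mathcal N$ is a line bundle of degree zero. Then $H^1(\mathcal N\otimes L)=0$, and the spaces $H^1(\mathcal N^*\otimes L^{-1})$ form a vector bundle over $I^j$.

Now $H^1(\mathcal T_{\phi_p})\ne0$ exactly when $\epsilon$ annihilates $\theta\,H^0(\mathcal N\otimes L)$ for some $0\ne\theta\in H^0(K)$. For each $[\theta]\in\mathbb P^{g-1}$ this imposes $(n-2)(d+1-g)$ independent linear conditions. So these classes have codimension at least $d+2-2g>k$, and a generic small perturbation of $\epsilon$ avoids them for all $p$.

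*Step 2: returning to the trivial bundle.* The family $\alpha_{p,s}=s\alpha_p$ on $Q=I^j\times I$ vanishes on the contractible set
$$J=(\partial I^j\times I)\cup(I^j\times\{0\}).$$
Since $j+1<2(n-2)t$, Lemma 5.1 gives an arbitrarily small perturbation with values in $\mathcal U$. As $0\in\mathcal U$, we may cut the perturbation off near $J$. Using a partition of unity, we may also arrange that the family takes values in a finite-dimensional complex subspace $W$.

By Step 1, the linearisation in $\phi$ of the equation $\bar\partial\phi+\alpha_p\phi=0$ for null sections is surjective at $\phi_p$. The implicit function theorem with parameters therefore gives a small deformation of $\phi_p$, fixed on $\partial I^j$, to regular elements of $\mathcal H_{\alpha_{p,1}}$.

Let $E_Q$ be the pullback to $Q$ of the submersion in Lemma 5.3. Its part over $J$ is $E_J=J\times(\mathcal H\setminus\mathcal R_0)$. By Lemma 2.2(b), the pair $(E_Q,E_J)$ is $k$-connected. So the map $p\mapsto((p,1),\phi_p)$ deforms into $E_J$ relative to $\partial I^j$. Projecting to $\Gamma$ gives the required deformation into $\mathcal H$. ∎

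## 6. The corollary and the role of the hypotheses

*Proof of the Corollary.* The quadric $\mathbf A$ is homotopy equivalent to the Stiefel manifold $V_2(\mathbb R^n)$, which is 2-connected for $n\ge5$. So $\Gamma$ is then nonempty and path connected.

Let $n=3$ and let $d$ be even. The square of a nowhere zero section of $\Theta\oplus\Theta$ lies in $\Gamma$. Since $SO(3)$ acts simply transitively on unit null vectors, $\Gamma\simeq\mathscr C(\Sigma,SO(3))$. The components of this space correspond to $H^1(\Sigma,\mathbb Z/2)$. Its homotopy groups are as stated, because the suspension of $\Sigma$ is homotopy equivalent to a wedge of $2g$ two-spheres and one three-sphere. ∎

*The case $n=4$.* The projective quadric is $\mathbb P^1\times\mathbb P^1$. For large $d$, the forms whose Gauss map has bidegree $(0,d)$ make up a nonempty union of components of $\mathcal H$. Each takes values in a fixed isotropic plane, which contains no nonzero purely imaginary vector. So $\mathrm{CMI}_D^F$ misses these components whenever $F\ne0$.

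*An end of small multiplicity.* Let $n=3$, $m_1=2$ and $\mathcal H\ne\emptyset$. Suppose that $F$ takes a value $w\ne0$ on a loop around $x_1$. For a surface in $\mathrm{CMI}^F_D$, nullity makes the leading coefficient of $\phi$ at $x_1$ orthogonal to the residue. So this coefficient lies in $\mathbf A\cap w^\perp\cong\mathbb C^*\sqcup\mathbb C^*$. On an $SO(3)$-orbit in $\mathcal H$, however, the leading coefficient is a homotopy equivalence to $\mathbf A$. So $\mathrm{CMI}^F_D\to\mathcal H$ is not 3-connected, however large the other $m_j$ are.

## 7. Proof of Theorem B

We use Toruńczyk's theorem [To, Theorems 2.3 and 2.4]: a subset $X$ of an ANR $Y$ is homotopy dense if $U\cap X\hookrightarrow U$ is a weak equivalence for every open $U\subset Y$. The next lemma replaces the local contractibility hypothesis of [AFL, §8] by an infinite concatenation of homotopies.

**Lemma 7.1.** *Let $X$ be a dense subset of a metric ANR $Y$. Suppose that every homotopy $\mathbb S^j\times I\to Y$, $j\ge0$, that starts in $X$ is a uniform limit of homotopies in $X$ with the same initial map. Then $X$ is homotopy dense.*

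*Proof.* Fix $x\in X$ and an open neighbourhood $U_0$ of $x$ in $Y$. Choose a basis of open neighbourhoods $U_0\supset U_1\supset\cdots$ such that $U_{i+1}$ contracts to $x$ within $U_i$. By hypothesis, a sphere in $U_{i+1}\cap X$ is homotopic within $U_i\cap X$ to a sphere in $U_{i+2}\cap X$. Start with a sphere in $U_1\cap X$ and run these homotopies on the intervals $[1-2^{-i},1-2^{-i-1}]$. They converge uniformly to $x$. So every sphere in $U_1\cap X$ bounds a disc in $U_0\cap X$.

Now let $U$ be open, and let $f$ map a closed ball into $U$ and its boundary into $U\cap X$. By density and local path connectedness, we may assume that $f$ has a constant value $x\in X$ on a smaller concentric ball. Approximate $f$ on the remaining shell, relative to the outer boundary, by a map into $X$. Fill in the inner sphere by a small disc in $X$. The resulting map is as close to $f$ as we wish. It is therefore homotopic to $f$ in the ANR $U$, relative to the boundary. Toruńczyk's theorem applies. ∎

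Let $A$ be as in Theorem B(2). Algebraic ellipticity means that $A$ has a *dominating spray*: a morphism from an algebraic vector bundle over $A$ to $A$ that is the identity on the zero section and is submersive at the origin of each fibre. A form is *nondegenerate* if the tangent spaces of $A$ along it span $\mathbb C^n$. The cone $\mathbf A$ is algebraically elliptic, and for it nondegenerate means nonflat [AFL, §1].

Let $\mathcal A\to M$ be the bundle whose sections are the $A$-valued 1-forms. Write $\mathscr O^1$ and $\mathscr A^1$ for its holomorphic and algebraic sections. Since $A$ is an Oka manifold, $\mathscr O^1\cong\mathscr O(M,A)$ is an ANR and $\mathscr O^1\to\mathscr C(M,A)$ is a homotopy equivalence [La].

**Step 1: a fibre spray on a trivial bundle.** As $A$ is quasi-affine, every algebraic vector bundle on it is a quotient of a trivial one. So $A$ has a dominating spray of the form
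$$(z,w)\mapsto z+\sum_{\nu\ne0}c_\nu(z)w^\nu,\qquad w\in\mathbb C^r,$$
with finitely many regular coefficients $c_\nu$.

Cover $M$ by finitely many sets $\{q_i\ne0\}$, with $q_i$ regular, over which $K$ is algebraically trivial. Over each of them we obtain a fibrewise spray on $\mathcal A$. After replacing $w$ by $q_i^lw$ with $l$ large, this spray extends as the identity over $\{q_i=0\}$. Composing the extensions gives a fibrewise dominating algebraic spray $\sigma:\mathcal A\times\mathbb C^R\to\mathcal A$.

The existence of such a spray is the hypothesis of [AFL, Theorem 2.6], a parametric form of Forstnerič's approximation theorem [F]. That theorem gives the following.

(∗) *Every homotopy $\mathbb S^j\times I\to\mathscr O^1$ that starts in $\mathscr A^1$ is a uniform limit of homotopies in $\mathscr A^1$ with the same initial map.*

**Step 2: every section is homotopic to an algebraic one.** The projective manifold $A/\mathbb C^*$ is unirational and of positive dimension. So it contains a rational curve, and it is simply connected by Serre's theorem. Hence $\pi_1(A)$ is generated by a loop in a $\mathbb C^*$-orbit, and there is a homogeneous polynomial map $\gamma:\mathbb C^2\setminus\{0\}\to A$ of some degree $l\ge1$. The induced equivariant map $(\mathbb C^2\setminus\{0\})/\mu_l\to A$ is onto on $\pi_1$, where $\mu_l$ is the group of $l$-th roots of unity.

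Since $M$ has the homotopy type of a graph, every section of $\mathcal A$ is homotopic to some $\gamma(s)$. Here $s$ is a nowhere zero continuous section of $\Theta\oplus\Theta$, and $\Theta$ is a line bundle with an isomorphism $\Theta^l\cong K|_M$.

Algebraic roots of this kind exist, since $\mathrm{Pic}(M)$ is divisible. The algebraic roots and the topological roots both form torsors under $H^1(M,\mu_l)$. So we may take $\Theta$ and the isomorphism to be algebraic. A line bundle on an affine curve is generated by two regular sections, and any two nowhere zero sections of $\Theta\oplus\Theta$ are homotopic. So we may take $s$ to be algebraic.

By the Oka principle and (∗), $\mathscr A^1$ is dense in $\mathscr O^1$. By Lemma 7.1, it is homotopy dense.

**Step 3: periods.** For a real affine subspace $C\subset H^1(M,\mathbb C^n)$, let $Y_C$ be the space of nondegenerate $\phi\in\mathscr O^1$ with $P(\phi)\in C$. Let $X_C\subset Y_C$ consist of the algebraic forms with a pole at every end.

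We use period domination as in [AF, Lemma 5.1]. Given a compact set of nondegenerate forms, there are finitely many regular maps $w_i:M\to\mathbb C^R$ such that, with
$$\sigma_\zeta(\phi)=\sigma\Big(\phi,\sum\zeta_iw_i\Big),$$
the map $\zeta\mapsto P(\sigma_\zeta(\phi))$ is a submersion at $0$ for every $\phi$ in the set.

To see this, take a Runge bouquet of loops representing a basis of $H_1(M)$. By the identity principle, the tangent spaces of $A$ along $\phi$ over each loop span $\mathbb C^n$. So continuous maps $w_i$ on the bouquet achieve submersivity at $\phi$. They can be approximated by regular maps, by the theorems of Mergelyan and Runge. Compactness then gives a finite list for the whole set.

By the implicit function theorem, a form near a given point of $Y_C$ can be corrected continuously, using $\sigma_\zeta$, so that its period is replaced by the orthogonal projection to $C$. Forms in $Y_C$ are left fixed. So $Y_C$ is locally a retract of an open subset of $\mathscr O^1$, and hence is an ANR.

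**Step 4: poles.** Let $(T,T_0)$ be $(\mathbb S^j\times I,\mathbb S^j\times\{0\})$ or $(\text{point},\emptyset)$. Let $f:T\to Y_C$ map $T_0$ into $X_C$. We show that $f$ is a uniform limit of maps into $X_C$ that agree with $f$ on $T_0$.

Choose a continuous $\tau:T\to I$ with zero set $T_0$, and a regular function $h$ on $M$ with a pole at every end. By (∗) or by density, approximate $f$ by a map $f':T\to\mathscr A^1$ that agrees with $f$ on $T_0$. Suppose that the approximation is close and that $\varepsilon\ge0$ is small. Period domination then gives a small continuous $\zeta(y)$, vanishing on $T_0$, such that
$$f''_y=e^{\varepsilon\tau(y)h}\,\sigma_{\zeta(y)}(f'_y)$$
has the same periods as $f_y$ for all $y\in T$. Nondegeneracy is an open condition, so $f''$ maps into $Y_C$. It approximates $f$ and agrees with $f$ on $T_0$.

Perform this construction first with $\varepsilon>0$. For $y\notin T_0$ the form $f''_y$ has an essential singularity at every end, and for $y\in T_0$ it has a pole at every end. So $f''$ takes values in the set of forms that extend holomorphically across no end. This set is open, by Cauchy's formula.

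Now apply the construction to $f''$ with $\varepsilon=0$, approximating closely enough to stay in this open set. The resulting forms are algebraic, so they have poles at all ends and lie in $X_C$. By Lemma 7.1, $X_C$ is homotopy dense in $Y_C$.

**Conclusion.** Take $C=\{iF\}$ or $C=iH^1(M,\mathbb R^n)$ for minimal surfaces, and $C=\{0\}$ for immersions directed by $A$. Adding the constants of integration gives the homotopy density and ANR assertions.

It remains to compare the larger, holomorphic spaces. By [FL], the differential is a weak equivalence to $\mathscr O^1$ both from $\mathrm{CMI}_{\rm nf}$ and from the space of nondegenerate holomorphic immersions directed by $A$. By [AL1, Theorem 1.4], the flux map $\mathrm{CMI}_{\rm nf}\to H^1(M,\mathbb R^n)$ is a Serre fibration, so $\mathrm{CMI}^F_{\rm nf}\hookrightarrow\mathrm{CMI}_{\rm nf}$ is a weak equivalence. Hence all maps in Theorem B are weak equivalences between ANRs, and therefore homotopy equivalences. ∎
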